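\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\BE{\mathbb{E}}
\newcommand\BH{\mathbb{H}}
\newcommand\BR{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\hl{\underline{h}}
\newcommand\hu{\overline{h}}

\begin{document}

\title[Growth of unimodular random manifolds]{Volume growth of unimodular random\\ Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert conjectured that the balls of a unimodular random surface of bounded negative curvature have a well defined exponential growth rate. For simply connected manifolds of any dimension we find the exact range of pinching in which this is true: the bounds $-b^2\leq K\leq -a^2$ force the rate to exist if and only if $b\leq 2a$.

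For surfaces, pinching on average is enough. An ergodic unimodular random plane with $-b^2\leq K\leq 0$ has a growth rate as soon as the expected curvature at the root is less than $-b^2/4$, and the constant $1/4$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much curvature pinching is needed for the balls of a unimodular random Cartan--Hadamard manifold to grow at a well defined exponential rate.

Suppose that $M$ is a complete connected Riemannian manifold of dimension $n\geq 2$, with distance $d$ and sectional curvature $K$. Denote by $V_r(x)$ the volume of the open ball $B_r(x)$. The \emph{lower} and the \emph{upper growth rates} of $M$ are
$$
\hl:=\liminf_{r\to\infty}\frac{\log V_r(x)}{r}
\qquad\hbox{and}\qquad
\hu:=\limsup_{r\to\infty}\frac{\log V_r(x)}{r}.
$$
They do not depend on $x$. We say that $M$ \emph{has growth} if they agree.

By a theorem of A.~Manning \cite{Ma}, the universal cover of a closed manifold has growth. Unimodular random manifolds, whose definition is recalled in Section~\ref{s: Notation}, are homogeneous only in a statistical sense. They include universal covers of manifolds of finite volume, Benjamini--Schramm limits, and random leaves of compact foliated spaces with an invariant transverse measure \cite{AB}. One may ask whether this weak homogeneity still forces growth.

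For graphs the question is due to V.~Kaimanovich. The two basic results are these:
\begin{enumerate}
\item[(i)] \'A.~Tim\'ar \cite{Ti} constructed a unimodular random tree of bounded degree without growth;
\item[(ii)] M.~Ab\'ert, M.~Fraczyk and B.~Hayes \cite{AFH} proved that a unimodular random tree with degrees at most $k$ has growth if its upper rate exceeds $\frac12\log(k-1)$.
\end{enumerate}
P.~Mester and Tim\'ar \cite{MT} showed that (ii) does not extend to general graphs. They also record Ab\'ert's conjecture that unimodular Riemannian surfaces of bounded negative curvature always have growth.

The closest Riemannian results that we know are those of F.~Dal'bo, M.~Peign\'e, J.-C.~Picaud and A.~Sambusetti \cite{DPPS1,DPPS2} on manifolds of finite volume with
\begin{equation}\label{f: pinching}
-b^2\leq K\leq -a^2<0 .
\end{equation}
They proved that if $b\leq 2a$, then the volume of the universal cover grows at the same rate as the orbits of the fundamental group. They also built surfaces with cusps for which this fails, including some whose universal cover has $\hl<\hu$. Since such covers are unimodular, the conjecture cannot hold for every pinching, and the problem becomes that of finding the pinchings for which it does. Their positive result rests on the fundamental group and on the structure of the cusps. Neither is available for a general unimodular random manifold.

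We prove that every unimodular random Cartan--Hadamard manifold satisfying \eqref{f: pinching} with $b\leq 2a$ has growth almost surely. More generally, for arbitrary $a$ and $b$, growth can fail only when $\hu\leq (n-1)b/2$. The lower bound is needed only for the Ricci curvature, and for surfaces this dichotomy holds even when $a=0$, so that Gromov hyperbolicity is not required (see Theorem~\ref{t: dichotomy}).

For surfaces we then replace the pointwise upper bound by an average one. If an ergodic unimodular random plane satisfies $-b^2\leq K\leq 0$ and $\BE K(o)<-b^2/4$, where $o$ is the root, then it has growth (see Theorem~\ref{t: surfaces}).

None of these thresholds can be improved (see Theorem~\ref{t: example}). The mechanism of our examples is that of \cite{DPPS1,DPPS2}, and we claim no novelty for it. We give a self-contained version that covers every dimension and every $b>2a$. Our positive results say nothing about manifolds that are not simply connected.

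As in \cite{AFH}, the plan is to count long walks and to convert the count into information on balls. There the conversion uses an embedding into a regular tree and the cogrowth formula. We have no homogeneous ambient space, and use instead a weighted estimate for balls, in the spirit of the Schur test behind the Kunze--Stein phenomenon. To count walks we combine the convexity argument of N.~Alon, S.~Hoory and N.~Linial \cite{AHL} with the ergodic theorem.

Section~\ref{s: Notation} contains the definitions and the count of walks, and Section~\ref{s: Weighted} the weighted estimate. The dichotomy is proved in Section~\ref{s: Dichotomy}. Surfaces are treated in Section~\ref{s: Surfaces}, and the examples in Section~\ref{s: Example}. The letters $c$ and $C$ stand for positive constants whose values may change from line to line.

\section{Notation and preliminary results}\label{s: Notation}

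We write $|E|$ for the volume of a set $E$, and $\wrt y$ for the Riemannian measure. A random pointed complete connected $n$-manifold $(M,o)$ is \emph{unimodular} \cite{AB} if
\begin{equation}\label{f: MTP}
\BE\int_M \Phi(M,o,y)\wrt y=\BE\int_M \Phi(M,y,o)\wrt y
\end{equation}
for every nonnegative Borel function $\Phi$ of the isometry class of a doubly pointed manifold. It is \emph{ergodic} if every event that does not depend on the position of the root has probability $0$ or $1$. By \eqref{f: MTP}, a property that holds almost surely at the root holds almost surely at almost every point. We set
$$
h^*:=\limsup_{r\to\infty}\frac{\log \BE V_r(o)}{r}.
$$

Suppose that $M$ is the universal cover of a complete manifold $\Gamma\backslash M$ of finite volume, and that $o$ is a lift of a uniformly distributed point. Then $(M,o)$ is ergodic. It is also unimodular, because both sides of \eqref{f: MTP} are equal to the integral of $\Phi$ over $\Gamma\backslash(M\times M)$, divided by $|\Gamma\backslash M|$.

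Fix $n\geq 2$ and positive numbers $a$ and $b$, and set
$$
v:=(n-1)\,b .
$$
We call a Cartan--Hadamard $n$-manifold \emph{admissible} if $\mathrm{Ric}\geq-(n-1)b^2$ and, in the case where $n\geq3$, also $K\leq -a^2$. Thus an admissible surface is a complete plane with $-b^2\leq K\leq 0$. By the comparison theorems of G\"unther and Bishop, on an admissible manifold
\begin{equation}\label{f: volume}
c\,r^n\leq V_r(x)\leq C\,\e^{vr}\qquad\forall x\in M\quad\forall r>0 .
\end{equation}

For positive integers $r$ and $m$, denote by $W_{r,m}(x)$ the volume in $M^m$ of the set of all $(x_1,\dots,x_m)$ such that $d(x_{i-1},x_i)<r$ for $i=1,\dots,m$, where $x_0=x$.

\begin{lemma}\label{l: walks}
Suppose that $(M,o)$ is unimodular and almost surely admissible. For each positive integer $r$ there is a positive random variable $Y_r$ such that $\BE\,[V_r(o)/Y_r]=1$ and, almost surely,
$$
\liminf_{m\to\infty}\,W_{r,m}(o)^{1/m}\geq Y_r .
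$$
If $(M,o)$ is ergodic, then $Y_r=\BE V_r(o)$.
\end{lemma}

\begin{proof}
Consider the Markov operator
$$
Pf(M,x):=\frac1{V_r(x)}\int_{B_r(x)}f(M,y)\wrt y .
$$
By \eqref{f: MTP}, $\BE\,[V_r\,Pf]=\BE\,[V_r\,f]$. Hence $P$ preserves the probability measure $Q$ with density $V_r/\BE V_r$ with respect to the law of $(M,o)$. By \eqref{f: volume}, this density and its reciprocal are bounded.

The number $W_{r,m}(o)$ is the mean value of $V_r(X_0)\cdots V_r(X_{m-1})$, where $(X_i)$ is the Markov chain on $M$ with transition operator $P$ started at $o$. By Jensen's inequality,
$$
\frac1m\log W_{r,m}(o)\geq\frac1m\sum_{i=0}^{m-1}P^i(\log V_r)(M,o).
$$
By the pointwise ergodic theorem for Markov operators that preserve a probability measure (see \cite{Kr}), the right hand side converges almost surely to $\BE_Q[\log V_r\mid\mathcal I]$. Here $\mathcal I$ is the $\sigma$-algebra of all events $A$ with $P\One_A=\One_A$ almost surely. Applying Jensen's inequality once more, we get
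$$
\BE_Q[\log V_r\mid\mathcal I]\geq-\log\BE_Q[V_r^{-1}\mid\mathcal I]=\log\BE\,[V_r\mid\mathcal I].
$$
Thus $Y_r:=\BE\,[V_r\mid\mathcal I]$ has the required properties.

Finally, suppose that $A$ is in $\mathcal I$. Almost surely, for $x=o$ and for almost every $x$ in $M$, the function $\One_A(M,\cdot)$ equals $\One_A(M,x)$ almost everywhere on $B_r(x)$. Since $M$ is connected, $A$ agrees almost surely with the event that $\One_A(M,\cdot)=1$ almost everywhere. This event does not depend on the root, so $\mathcal I$ is trivial in the ergodic case.
\end{proof}

\section{A weighted estimate for balls}\label{s: Weighted}

This section is deterministic. In strictly negative curvature the estimate that we need comes from the thinness of triangles. On surfaces the following lemma is a substitute for it.

\begin{lemma}\label{l: angle}
Suppose that $x$ and $z$ are distinct points of a Cartan--Hadamard surface. Set $\rho:=d(x,\cdot)$ and $\sigma:=d(z,\cdot)$, and denote by $\theta\in[0,\pi]$ the angle between $\nabla\rho$ and $\nabla\sigma$. Then, for every positive $t\neq d(x,z)$,
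$$
\int_{\{\rho=t\}}(1-\cos\theta)\wrt\ell\leq 11\,t,
$$
where $\ell$ denotes arc length.
\end{lemma}

\begin{proof}
The complete geodesic through $x$ and $z$ divides the circle $\{\rho=t\}$ into two open arcs, on which $0<\theta<\pi$. Consider one of them. The derivative of $\sigma$ along it does not vanish, so we may choose the unit tangent $T$ so that
$$
\nabla\sigma=\cos\theta\,\nabla\rho+\sin\theta\,T .
$$
The oscillation of $\sigma$ on the circle is at most $2t$. Therefore the integral of $\sin\theta$ over the arc is at most $2t$.

In dimension two the Hessian of a distance function vanishes on its gradient, and its other eigenvalue is the Laplacian. Differentiating $\cos\theta=\langle\nabla\rho,\nabla\sigma\rangle$ along $T$ gives
$$
-\theta'\sin\theta=\Delta\rho\,\sin\theta-\Delta\sigma\,\sin\theta\cos\theta ,
$$
that is, $\theta'=\Delta\sigma\cos\theta-\Delta\rho$. Since $\Delta\sigma\geq0$ and $\Delta\rho\geq 1/t$, we have $\theta'\leq-1/t$ wherever $\theta\geq\pi/2$. So the set where $\theta\geq\pi/2$ is an initial subarc, possibly empty, of length at most $\pi t/2$. On the rest of the arc $1-\cos\theta\leq\sin\theta$. Each arc thus contributes at most $(\pi+2)\,t$.
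\end{proof}

\begin{proposition}\label{p: weighted}
There is a constant $C_0\geq1$, depending only on $n$, $a$ and $b$, such that on every admissible manifold
\begin{equation}\label{f: weighted}
\int_{B_r(x)}\e^{-v\,d(y,z)/2}\wrt y\leq C_0\,r^3\,\e^{vr/2}\,\e^{-v\,d(x,z)/2}
\qquad\forall x,z\in M\quad\forall r\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
Set $D:=d(x,z)$. By continuity we may assume that $D>0$.

\emph{Case I: $n\geq 3$.} Consider the Gromov product
$$
G(y):=\tfrac12\,\big(d(x,y)+d(y,z)-D\big),
$$
which lies in $[0,r]$ when $y$ is in $B_r(x)$. Since $K\leq-a^2$, there is a number $\delta$, depending only on $a$, such that the distance from $y$ to the segment $[x,z]$ is at most $G(y)+\delta$ (see \cite[Chapter~III.H]{BH}). The nearest point projection onto $[x,z]$ is $1$-Lipschitz, so it maps $B_r(x)$ into a segment of length at most $r$. Hence, for each integer $j$ in $[0,r]$, the set
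$$
E_j:=\{y\in B_r(x): j\leq G(y)<j+1\}
$$
is covered by at most $r+1$ balls of radius $j+\delta+2$. By \eqref{f: volume}, $|E_j|\leq Cr\,\e^{vj}$. On $E_j$ we have $d(y,z)\geq D+2j-r$. Thus $E_j$ contributes at most $Cr\,\e^{v(r-D)/2}$ to the integral, and \eqref{f: weighted} follows by summing over $j$.

\emph{Case II: $n=2$.} Here $v=b$. Keep the notation of Lemma~\ref{l: angle}, and set
$$
\varepsilon:=1/r,\qquad
\phi:=\e^{-(b/2+\varepsilon)\rho-b\sigma/2},\qquad
Z:=\phi\,(\nabla\rho+\nabla\sigma).
$$
Away from $x$ and $z$,
$$
\operatorname{div}Z=\phi\,\big[\Delta\rho+\Delta\sigma-(b+\varepsilon)(1+\cos\theta)\big].
$$
Write $w(t):=b\,(\coth bt-1)$. By comparison, $0\leq\Delta\rho\leq b+w(\rho)$, and circles of radius $t$ have length at most $(2\pi/b)\sinh bt$. In particular
$$
\int_M w(\rho)\wrt y\leq2\pi\int_0^\infty\e^{-bt}\wrt t=\frac{2\pi}b .
$$
The same estimates hold for $\sigma$.

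The field $Z$ is bounded near $x$ and $z$, and is $O(\e^{-(b+\varepsilon)\rho})$ at infinity. So $\operatorname{div}Z$ is integrable, and its integral vanishes. It follows that
$$
2\varepsilon\int_M\phi\wrt y\leq\int_M\phi\,\big[w(\rho)+w(\sigma)+(b+\varepsilon)(1-\cos\theta)\big]\wrt y .
$$
By the triangle inequality, $\phi\leq\e^{-bD/2}\,\e^{-\varepsilon\rho}$. Lemma~\ref{l: angle} now gives
$$
2\varepsilon\int_M\phi\wrt y\leq\e^{-bD/2}\,\Big[\frac{4\pi}b+\frac{11\,(b+1)}{\varepsilon^2}\Big],
$$
whence $\int_M\phi\wrt y\leq Cr^3\,\e^{-bD/2}$. Since $\e^{-b\sigma/2}\leq\e^{br/2+1}\phi$ on $B_r(x)$, this proves \eqref{f: weighted}.
\end{proof}

\section{The growth dichotomy}\label{s: Dichotomy}

\begin{theorem}\label{t: dichotomy}
Suppose that $(M,o)$ is unimodular and almost surely admissible, and recall that $v=(n-1)b$. Then, almost surely:
\begin{enumerate}
\item[(i)] if $\hu>v/2$, then $M$ has growth;
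\item[(ii)] if $K\leq-a^2$ and $b\leq2a$, then $M$ has growth;
\item[(iii)] if $(M,o)$ is ergodic, then for every positive integer $r$
$$
\BE V_r(o)\leq C_0\,r^3\,\e^{r\max(\hl,\,v/2)} ,
$$
and if moreover $h^*>v/2$, then $\hl=\hu=h^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define
$$
I(R):=\int_{B_R(o)}\e^{-v\,d(o,y)/2}\wrt y
\qquad\hbox{and}\qquad
\gamma:=\liminf_{R\to\infty}\frac{\log I(R)}R .
$$
Since $I$ is increasing, $\gamma\geq0$, and $\gamma$ is unchanged if $R$ runs only through the multiples of a fixed positive number.

\emph{Step I: an upper bound for $Y_r$.} Fix a positive integer $r$, and set $\Lambda:=C_0\,r^3\e^{vr/2}$. Define
$$
N_1(x,z):=\One_{B_r(x)}(z)
\qquad\hbox{and}\qquad
N_{m+1}(x,z):=\int_{B_r(x)}N_m(y,z)\wrt y .
$$
The inequality
$$
N_m(x,z)\leq\Lambda^m\,\e^{-v\,d(x,z)/2}
$$
is obvious for $m=1$, and follows for all $m$ by induction from Proposition~\ref{p: weighted}. The function $N_m(o,\cdot)$ vanishes outside $B_{mr}(o)$, and its integral is $W_{r,m}(o)$. Hence $W_{r,m}(o)\leq\Lambda^m I(mr)$. Taking $m$th roots and using Lemma~\ref{l: walks}, we find that, almost surely,
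\begin{equation}\label{f: Yr}
Y_r\leq C_0\,r^3\,\e^{(v/2+\gamma)r}\qquad r=1,2,\dots
\end{equation}
By Markov's inequality, the event $V_r(o)>r^2Y_r$ has probability at most $r^{-2}$. By the Borel--Cantelli lemma and the monotonicity of $V_r$ in $r$, almost surely
\begin{equation}\label{f: upper}
\hu\leq\limsup_{r\to\infty}\frac{\log Y_r}r\leq\frac v2+\gamma .
\end{equation}

\emph{Step II: if \eqref{f: upper} holds and $\gamma>0$, then $\hl=\hu=v/2+\gamma$.} Decomposing $B_R(o)$ into annuli of width one gives
$$
I(R)\leq \sum_{1\leq k\leq R+1}V_k(o)\,\e^{-v(k-1)/2}.
$$
By \eqref{f: upper}, the right hand side is at most $\e^{\gamma R+o(R)}$. Hence $R^{-1}\log I(R)$ converges to~$\gamma$.

Fix $\eta$ in $(0,1)$. Since $\gamma>0$, we have $I((1-\eta)R)\leq I(R)/2$ for all large $R$. For such $R$,
$$
\tfrac12\,I(R)\leq I(R)-I((1-\eta)R)\leq V_R(o)\,\e^{-v(1-\eta)R/2}.
$$
Therefore $\hl\geq\gamma+(1-\eta)v/2$. Letting $\eta$ tend to $0$ completes Step~II.

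\emph{Step III: conclusion.} If $\hu>v/2$, then $\gamma>0$ by \eqref{f: upper}, and Step~II gives (i).

Under the assumptions of (ii), G\"unther's theorem yields $\hl\geq(n-1)a\geq v/2$. So either $\hl=\hu=v/2$, or (i) applies.

Finally, Step~II shows that $v/2+\gamma\leq\max(\hl,v/2)$ in all cases. In the ergodic case $Y_r=\BE V_r(o)$, so the inequality in (iii) follows from \eqref{f: Yr}. Together with \eqref{f: upper}, it gives $\hu\leq h^*\leq\max(\hl,v/2)$, which proves the last assertion.
\end{proof}

\section{Surfaces with pinched average curvature}\label{s: Surfaces}

By Theorem~\ref{t: dichotomy}~(iii), a lower bound for the \emph{expected} volume of balls is enough to force growth. On surfaces we obtain one by extending A.~Katok's entropy inequality for closed surfaces \cite{Ka} to the unimodular setting. Katok's proof uses uniformisation, whereas ours uses random geodesics. In T.~Leinster's terminology \cite{Le}, formula \eqref{f: weighting} below exhibits a weighting for the kernel $\e^{-sd}$.

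\begin{proposition}\label{p: Katok}
Suppose that $(M,o)$ is a unimodular random Cartan--Hadamard surface with $K\geq-b^2$. Then $h^*\geq\sqrt{-\BE K(o)}$.
\end{proposition}

\begin{proof}
Fix $s>h^*$, and set $\psi:=s^2+K$. It suffices to show that $\BE\psi(o)\geq0$. Note that
\begin{equation}\label{f: integrable}
\BE\int_M\e^{-s\,d(o,y)}\wrt y=s\int_0^\infty\e^{-st}\,\BE V_t(o)\wrt t<\infty .
\end{equation}
We discard the null event where the integral over $M$ is infinite; it does not depend on the root.

Denote by $L(t)$ the length of $\partial B_t(o)$. By the Gauss--Bonnet formula, $L'(t)=2\pi-\int_{B_t(o)}K\wrt y$. Two applications of Tonelli's theorem give
$$
s^2\int_M\e^{-s\,d(o,y)}\wrt y=s\int_0^\infty\e^{-st}L'(t)\wrt t=2\pi-\int_M\e^{-s\,d(o,y)}K(y)\wrt y .
$$
In other words,
\begin{equation}\label{f: weighting}
\int_M\e^{-s\,d(o,y)}\,\psi(y)\wrt y=2\pi .
\end{equation}

Crofton's formula \cite{Sa} states that the Liouville measure of the set of complete geodesics that meet a segment $[x,y]$ is a fixed multiple of $d(x,y)$. Normalise this measure so that the multiple is $s$. Given $M$, consider the Poisson process of geodesics with this intensity, and write $\mathbf E$ for the corresponding expectation.

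The geodesics of the process form a locally finite family, and they cut $M$ into open convex cells. A given point $x$ lies almost surely in a cell, which we call $C_x$. A point $y$ belongs to $C_x$ exactly when no geodesic of the process meets $[x,y]$, and this has probability $\e^{-s\,d(x,y)}$. In particular $0<|C_x|<\infty$ almost surely. Define
$$
\Phi(M,x,y):=\psi(x)\ \mathbf E\Big[\frac{\One_{C_x}(y)}{|C_x|}\int_{C_x}\psi\Big].
$$
Since $|\Phi(M,x,y)|\leq(s^2+b^2)^2\,\e^{-s\,d(x,y)}$, by \eqref{f: integrable} we may apply \eqref{f: MTP} to the positive and the negative part of $\Phi$ and subtract.

On the one hand, by \eqref{f: weighting},
$$
\int_M\Phi(M,o,y)\wrt y=\psi(o)\ \mathbf E\int_{C_o}\psi=2\pi\,\psi(o).
$$
On the other hand, $o\in C_y$ if and only if $y\in C_o$, and in that case $C_y=C_o$. Hence
$$
\int_M\Phi(M,y,o)\wrt y=\mathbf E\Big[\frac1{|C_o|}\Big(\int_{C_o}\psi\Big)^2\Big]\geq0 .
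$$
Now \eqref{f: MTP} gives $\BE\psi(o)\geq0$.
\end{proof}

\begin{theorem}\label{t: surfaces}
Suppose that $(M,o)$ is an ergodic unimodular random Cartan--Hadamard surface such that $K\geq-b^2$ and $\BE K(o)<-b^2/4$. Then almost surely $M$ has growth, and
$$
\hl=\hu=h^*\geq\sqrt{-\BE K(o)} .
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{p: Katok}, $h^*>b/2$. The conclusion follows from Theorem~\ref{t: dichotomy}~(iii).
\end{proof}

\section{Examples beyond the threshold}\label{s: Example}

Following \cite{DPPS1,DPPS2}, we alter the cusps of a hyperbolic manifold, making them shrink faster along a sparse sequence of long intervals.

\begin{theorem}\label{t: example}
Suppose that $n\geq2$, that $0<2a<b$ and that $0<\varepsilon<1$. There is a complete $n$-manifold of finite volume with $-b^2\leq K\leq-a^2$ whose universal cover satisfies
$$
\hl<\hu\qquad\hbox{and}\qquad\hu\geq(1-\varepsilon)\,(n-1)\,b/2 .
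$$
\end{theorem}

As observed in Section~\ref{s: Notation}, this cover gives an ergodic unimodular random manifold. Hence the constants $v/2$ and $2a$ in Theorem~\ref{t: dichotomy} are optimal. Since $\BE K(o)\leq-a^2$ when $n=2$, and $a$ may be arbitrarily close to $b/2$, so is the constant $1/4$ in Theorem~\ref{t: surfaces}.

\begin{proof}
Set $q:=n-1$. After rescaling we may assume that $a<1$ and $b>2$. Choose $\beta$ in $(2,b)$ and $\lambda>1$ such that
$$
\omega:=\frac{\beta(\lambda-1)}{2\lambda-1}>\max\big(1,(1-\varepsilon)\,b/2\big).
$$
The number
$$
\kappa:=\frac{1+\beta(\lambda-1)}{2\lambda}=\frac{1+\omega(2\lambda-1)}{2\lambda}
$$
lies in $(1,\omega)$. Fix $\kappa'$ and $s$ with $\kappa<\kappa'<s<\omega$. We shall arrange that $\hl\leq qs$ and $\hu\geq q\omega$.

\emph{Step I: the metric.} Take a noncompact hyperbolic manifold $\Gamma\backslash\BH^n$ of finite volume, and denote by $d_0$ the hyperbolic distance. Small neighbourhoods of the cusps lift to a $\Gamma$-invariant family of disjoint closed horoballs. Each of them is a copy of $[0,\infty)\times\BR^q$ with the metric $\mathrm dt^2+\e^{-2t}|\mathrm dx|^2$. We call $t$ the \emph{depth}. In every horoball we replace this metric by
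$$
\mathrm dt^2+\e^{-2F(t)}\,|\mathrm dx|^2,
\qquad\hbox{where}\quad F(0)=0\quad\hbox{and}\quad F'=1+(\beta-1)\sum_{k\geq1}\chi_k .
$$
Here $\chi_k$ is smooth, takes values in $[0,1]$, is supported in $[T_k,\lambda T_k]$ and equals $1$ on $[T_k+\tau,\lambda T_k-\tau]$. The numbers $T_k$ will be chosen later, large and so that these supports are disjoint.

The sectional curvatures of this warped product lie between $-F'^2$ and $F''-F'^2$. We have $1\leq F'\leq\beta$, and by fixing $\tau$ large we can make $|F''|\leq\min(1-a^2,b^2-\beta^2)$. We obtain a complete $\Gamma$-invariant metric $g$ with $-b^2\leq K\leq-a^2$. The quotient has finite volume, because $F(t)\geq t$.

We require that $\beta\lambda T_{k-1}\leq2(\kappa'-\kappa)\,T_k$ for $k\geq2$, and put $T_0:=0$. If $k\geq 1$ and $T_k\leq t\leq T_{k+1}$, then
$$
F(t)\leq\beta\lambda T_{k-1}+t+(\beta-1)\big(\min(t,\lambda T_k)-T_k\big)\leq\beta\lambda T_{k-1}+2\kappa t .
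$$
Consequently
\begin{equation}\label{f: F}
F(t)\leq2\kappa't\qquad\forall t\geq0 .
\end{equation}
Denote by $o$ the point $(0,0)$ of one of the horoballs.

\emph{Step II: the upper growth rate.} Write $T$ for $T_k$. Consider the points $(t,x)$ of the horoball of $o$ with $T\leq t\leq T+1$ and $|x|<\e^{F(\lambda T)}$. Each is joined to $o$ by a path that goes vertically to depth $\lambda T$, moves horizontally, and returns vertically to depth $t$. This path has length less than $(2\lambda-1)T+1$. Therefore
$$
V_{(2\lambda-1)T+1}(o)\geq c\,\e^{q(F(\lambda T)-F(T+1))}\geq c\,\e^{q\beta(\lambda-1)T},
$$
with $c$ independent of $k$. Hence $\hu\geq q\omega$.

\emph{Step III: the truncated metrics.} Let $F_k$, $g_k$, $d_k$ and $\mu_k$ be the function, the metric, the distance and the measure obtained by keeping only $\chi_1,\dots,\chi_k$. The function $F_k$ satisfies \eqref{f: F}, and $t\leq F_k(t)\leq t+c_k$ for some constant $c_k$. We claim that if $T_1$ is large enough, independently of $k$ and of $T_2,\dots,T_k$, then
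\begin{equation}\label{f: claim}
S_k:=\int\e^{-qs\,d_k(o,y)}\wrt\mu_k(y)<\infty .
\end{equation}

Denote by $\mathcal N$ the union, over all the horoballs, of the sets $\{0\}\times\mathbb Z^q$. A hyperbolic unit ball meets boundedly many horoballs, so it contains boundedly many points of $\mathcal N$. Since $s>1$,
$$
A:=\sup_{z\in\BH^n}\Big(\sum_{p\in\mathcal N}\e^{-qs\,d_0(z,p)}+\int_{\BH^n}\e^{-qs\,d_0(z,y)}\wrt y\Big)<\infty .
$$

Given $y$, consider the $g_k$-geodesic from $o$ to $y$. Call \emph{excursion} a maximal subarc that is contained in a horoball and reaches depth $T_1$. Suppose that $N$ excursions return to depth $0$. There may be one more, unfinished, which ends at $y$. We record the following data:
\begin{itemize}
\item the entry and exit points of the excursions, each rounded to a nearest point of $\mathcal N$ on the same horosphere;
\item the lengths of the excursions, each rounded up to an integer.
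\end{itemize}
Outside the excursions the metric is hyperbolic, so each remaining subarc is at least as long as the $d_0$-distance between its endpoints. The rounding changes the resulting lower bound for $d_k(o,y)$ by at most $C(N+1)$, where $C$ depends only on $n$.

A finished excursion of rounded length $\ell$ has $\ell\geq2T_1$ and depth at most $\ell/2$. By \eqref{f: F}, it changes the coordinate $x$ by at most $\ell\,\e^{F_k(\ell/2)}\leq\ell\,\e^{\kappa'\ell}$. So, given its rounded entry point, there are at most $C\ell^q\e^{q\kappa'\ell}$ possible rounded exit points.

Similarly, an unfinished excursion of rounded length $\ell$ changes $x$ by at most $\ell\,\e^{\ell+c_k}$. Given its rounded entry point, its endpoint lies in a set of $\mu_k$-measure at most $C\ell^q\e^{q(\ell+c_k)}$. Set
$$
B:=\sum_{\ell\geq2T_1}\ell^q\,\e^{q(\kappa'-s)\ell}
\qquad\hbox{and}\qquad
D_k:=\e^{qc_k}\sum_{\ell\geq1}\ell^q\,\e^{q(1-s)\ell}.
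$$
Both series converge. Summing over all the possible records, we obtain
$$
S_k\leq\sum_{N\geq0}C^{N+1}\,(AB)^N\,A\,(1+D_k),
$$
where $C$ depends only on $n$ and $s$. The number $A$ does not depend on the $T_j$, and $B$ tends to $0$ as $T_1$ tends to infinity. Fixing $T_1$ so that $CAB<1$ proves \eqref{f: claim}.

\emph{Step IV: the lower growth rate.} Having chosen $T_1,\dots,T_k$, choose $T_{k+1}$ so large that the requirements of Step~I hold and $\log S_k\leq T_{k+1}/k$. Paths from $o$ of length less than $T_{k+1}$ do not reach depth $T_{k+1}$. Hence the ball with centre $o$ and radius $T_{k+1}$ is the same for $g$ and for $g_k$, and
\begin{equation}\label{f: slow}
V_R(o)\leq S_k\,\e^{qsR}\qquad\forall R\leq T_{k+1}.
\end{equation}
Taking $R=T_{k+1}$ and letting $k$ tend to infinity gives $\hl\leq qs$, as required.
\end{proof}

\begin{remark}
For $n\geq5$ the assumption $K\leq-a^2$ in the definition of admissibility cannot be weakened to $K\leq0$. Take the product of the surface constructed above with the hyperbolic space of dimension $n-2$ and curvature $-b^2$, whose growth rate is $h_0:=(n-3)b\geq v/2$. The product covers a manifold of finite volume and satisfies $-b^2\leq K\leq0$. By Step~II its upper growth rate is at least $(\omega^2+h_0^2)^{1/2}$, which exceeds $v/2$. By \eqref{f: slow} its lower growth rate is at most $(s^2+h_0^2)^{1/2}$. We do not know whether Theorem~\ref{t: dichotomy}~(i) holds when $n=3$ or $4$ and $-b^2\leq K\leq 0$.
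\end{remark}

\end{document}
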